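\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\L{\mathcal{L}}
\def\curl{\operatorname{curl}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title{A relative energy proof of vorticity blow-up control\\ by high mode transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli and Luo proved that the 3D Navier-Stokes equations in vorticity form, driven by a strong transport noise on high modes, are close to deterministic equations with a larger viscosity, and are globally well posed with high probability. We give a short proof of both statements. It combines the enstrophy inequality with one application of It\^o's formula to the kinetic energy of the difference between the stochastic and the deterministic solution. The argument works on the whole half-line at once, and needs no cut-off, tightness argument or stochastic convolution. It also bounds the blow-up probability by $e^{-cN^2}$, where $N$ is the frequency of the noise.
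\end{abstract}

\section{Introduction}

For large data, the classical enstrophy estimate controls a strong solution of the 3D Navier-Stokes equations only for a short time. A Stratonovich transport noise in the vorticity equation leaves this estimate unchanged. Flandoli and Luo \cite{FL} discovered that such a noise nevertheless prevents blow-up with high probability, if it is intense and lives on high Fourier modes. Their proof rests on a scaling limit of the kind studied by Galeati \cite{Galeati}, in which the noise turns into an additional viscosity. The purpose of this paper is to obtain their scaling limit and their long term well posedness theorem by a direct energy argument.

Section 1.1 recalls the existing proofs and Section 1.2 describes ours. The precise statements are in Section 1.3.

\subsection{General remarks on earlier proofs}

The proof in \cite{FL} truncates the nonlinearity in a negative Sobolev norm. The laws of the truncated solutions are shown to be tight, and the limit is identified on a new probability space. A second compactness argument gives uniformity in the initial condition. Finally, the solution is restarted from a time at which it is small, in order to pass from a finite interval to the half-line.

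The work closest to ours is Luo's quantitative proof \cite{Luo}, based on the method of Flandoli, Galeati and Luo \cite{FGLq}. It keeps the cut-off, and replaces compactness by the mild formulation, heat kernel bounds and maximal estimates for stochastic convolutions. For noise at frequency $N$ and of fixed large intensity, it gives a blow-up probability $O(N^{-\alpha})$ for any $\alpha<1/2$, see \cite[Theorem 2.4]{Luo}.

Scaling limits of truncated equations are also the basis of the results for other nonlinear PDEs \cite{FGLd}, for other noises \cite{ABL, JR} and for a channel \cite{Zhao}, and of Agresti's theorem on transport noise in the velocity equation \cite{Agresti}. The last problem is much harder, because the noise there does not preserve the enstrophy balance. Our argument does not apply to it.

\subsection{Enstrophy and relative energy}

Let $\xi$ and $\bar\xi$ be the stochastic and the limit vorticity, with velocities $u$ and $\bar u$. In the balance for $\|\xi\|_{L^2}^2$, the Stratonovich-It\^o corrector is cancelled exactly by the It\^o term. In the balance for the relative energy $\|u-\bar u\|_{L^2}^2$ this does not happen. The corrector supplies the additional viscosity, and all the errors in the drift are bounded by $CN^{-2}\|\nabla\xi\|_{L^2}^2$.

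Hence a bound on $\int\|\nabla\xi\|_{L^2}^2\,\d t$ makes $\int\|\xi-\bar\xi\|_{L^2}^2\,\d t$ small. Conversely, when the second integral is small, the enstrophy inequality bounds the first. A stopping time closes the loop.

Most ingredients have a history. The treatment of the nonlinearity is the weak-strong stability estimate of Prodi \cite{Prodi} and Serrin \cite{Serrin}. Deducing regularity from closeness to a regular solution is a classical idea, see \cite{Constantin, CCRT}. The pathwise enstrophy balance and the limit of the corrector are due to \cite{FL}, and the rate of that limit to \cite{Luo}; we prove these again. Negative Sobolev norms of solutions to equations with transport noise are computed directly in \cite{CM, LTZ}, for other purposes. What we add is the coupling of the two balances, which we have not seen used for this problem. From stochastic analysis we quote only the variational theory of \emph{linear} equations, It\^o's formula and the exponential martingale inequality.

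\subsection{Main results}

Let $\T^3=\R^3/\Z^3$. For $s\in\R$, let $H^s$ be the Sobolev space of real divergence free vector fields with zero mean, with norm $\|\phi\|_s=\|(-\Delta)^{s/2}\phi\|_{L^2}$ and inner product $\<\cdot,\cdot\>_s$. We write $\|\cdot\|$ and $\<\cdot,\cdot\>$ for the $L^2$ norm and pairing, and set $H=H^0$, $V=H^1$. The closed ball of radius $R_0$ in $H$ is $B_H(R_0)$, and $\Pi$ is the Leray projection onto $H$. The velocity of $\xi$ is $u=B\xi$, where $B=\curl(-\Delta)^{-1}$, and $\L_u\xi=u\cdot\nabla\xi-\xi\cdot\nabla u$.

The noise is that of \cite{FL}. For $k\in\Z^3_0=\Z^3\setminus\{0\}$, let $a_{k,1},a_{k,2}$ be an orthonormal basis of $k^\perp$ with $a_{-k,\alpha}=a_{k,\alpha}$. Put $e_k(x)=e^{2\pi{\rm i}k\cdot x}$ and $\sigma_{k,\alpha}=a_{k,\alpha}e_k$. On a filtered probability space with the usual conditions, let $W^{k,\alpha}$ be complex Brownian motions with $W^{-k,\alpha}=\overline{W^{k,\alpha}}$. As $k$ runs over one representative of each pair $\pm k$, their real and imaginary parts are independent standard Brownian motions. Fix $\gamma>0$ and an intensity $\nu>0$. For integers $N\geq1$, set
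\[
\theta^N_k=\frac{{\bf 1}_{\{N\leq|k|\leq2N\}}}{|k|^\gamma},\qquad
p_k=\frac{(\theta^N_k)^2}{\|\theta^N\|_{\ell^2}^2},\qquad
A_{k,\alpha}\phi=\sqrt{\tfrac32\nu p_k}\;\Pi(\sigma_{k,\alpha}\cdot\nabla\phi).
\]
The corrector is $S_N=\sum_{k,\alpha}A_{-k,\alpha}A_{k,\alpha}$, denoted by $S_{\theta^N}$ in \cite{FL}. We study
\begin{equation}\label{SNSE}
\d\xi+\L_u\xi\,\d t=(\Delta\xi+S_N\xi)\,\d t+\sum_{k,\alpha}A_{k,\alpha}\xi\,\d W^{k,\alpha}_t,
\end{equation}
the It\^o form of the equation with unit viscosity and noise $\sum_{k,\alpha}A_{k,\alpha}\xi\circ\d W^{k,\alpha}_t$. The limit equation is
\begin{equation}\label{NSE}
\partial_t\bar\xi+\L_{\bar u}\bar\xi=\nu_1\Delta\bar\xi,\qquad \bar u=B\bar\xi,\qquad \nu_1=1+\tfrac35\nu .
\end{equation}
In \cite{FL} the scaling limit is stated for the truncated equation
\begin{equation}\label{cut}
\d\xi+f_R(\|\xi\|_{-\delta})\L_u\xi\,\d t=(\Delta\xi+S_N\xi)\,\d t+\sum_{k,\alpha}A_{k,\alpha}\xi\,\d W^{k,\alpha}_t.
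\end{equation}
Here $\delta\in(0,1/2)$ is fixed, and $f_R:\R_+\to[0,1]$ is smooth, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. We include \eqref{cut} only to recover that statement.

\begin{definition}\label{def}
Let $\tau$ be a stopping time. A solution of \eqref{SNSE}, \eqref{NSE} or \eqref{cut} on $[0,\tau)$ is an adapted process with paths in $C([0,\tau);H)\cap L^2_{\rm loc}([0,\tau);V)$ which satisfies the integrated equation in $H^{-1}$.
\end{definition}

We show in Section 3 that every $\xi_0\in H$ gives a pathwise unique maximal solution of each equation, and that the solution of \eqref{cut} is global. Let $C_0$ be the constant in the enstrophy estimate \eqref{C0} below. Given $R_0>0$, our condition on the intensity is
\begin{equation}\label{nu}
1+\tfrac35\nu>\frac{C_0R_0}{\sqrt{2\pi}}.
\end{equation}
It ensures that \eqref{NSE} has a global solution $\bar\xi(\xi_0)$ for each $\xi_0\in B_H(R_0)$. We write
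\[
\|\phi\|_{\mathcal X}=\|\phi\|_{L^2(0,\infty;H)}\vee\sup_{t\geq0}\|\phi_t\|_{-\delta}.
\]

\begin{theorem}[Scaling limit]\label{thm-limit}
Assume \eqref{nu} and $R>R_0$. Let $\xi^{N,R}(\xi_0)$ be the solution of \eqref{cut} starting from $\xi_0$. For every $\eps>0$,
\[
\lim_{N\to\infty}\ \sup_{\xi_0\in B_H(R_0)}\P\big(\|\xi^{N,R}(\xi_0)-\bar\xi(\xi_0)\|_{\mathcal X}>\eps\big)=0.
\]
If $\xi_0^N\in B_H(R_0)$ converge weakly in $H$ to $\xi_0$, then $\|\xi^{N,R}(\xi_0^N)-\bar\xi(\xi_0)\|_{\mathcal X}\to0$ in probability.
\end{theorem}

\begin{theorem}[Long term well posedness]\label{thm-global}
Assume \eqref{nu}. There are $N_0$ and $c_0>0$, depending only on $R_0,\nu,\gamma$, such that for all $N\geq N_0$ and $\xi_0\in B_H(R_0)$, the life time $\tau$ of the pathwise unique maximal solution of \eqref{SNSE} satisfies
\[
\P(\tau=\infty)\geq1-e^{-c_0N^2}.
\]
\end{theorem}

Restricting Theorem \ref{thm-limit} to $[0,T]$ gives \cite[Theorem 1.4]{FL}. Theorem \ref{thm-global} contains \cite[Theorem 1.6]{FL}, whose hypothesis $1+\frac35\nu\geq C_0R_0/(2\pi^2)^{1/4}$ implies \eqref{nu}. Both theorems follow from one estimate, in which $\nu$ need not be large.

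\begin{theorem}[Stability]\label{thm-stab}
For all $\nu,K>0$ there are $L,c>0$, depending only on $K,\nu,\gamma$, with the following property. Let $T\in(0,\infty]$, let $\bar\xi$ be a deterministic solution of \eqref{NSE} on $[0,T)$, and let $\xi$ be the maximal solution of \eqref{SNSE} starting from $\xi_0\in H$, with life time $\tau$. Assume that
\begin{gather}
\|\xi_0\|^2+\int_0^T\big(\|\bar\xi_t\|^4+\|\bar\xi_t\|^6\big)\,\d t\leq K,\label{hypK}\\
0<r\leq c,\qquad N^{-2}+\|\xi_0-\bar\xi_0\|_{-1}^2\leq cr.\label{hypr}
\end{gather}
Then, with probability at least $1-e^{-crN^2}$, we have $\tau\geq T$ and, for all $t<T$,
\begin{equation}\label{ED}
\begin{aligned}
E_t&:=\|\xi_t\|^2+\int_0^t\|\xi_s\|_1^2\,\d s\leq L,\\
D_t&:=\|\xi_t-\bar\xi_t\|_{-1}^2+\int_0^t\|\xi_s-\bar\xi_s\|^2\,\d s\leq r.
\end{aligned}
\end{equation}
\end{theorem}

Section 2 collects the basic estimates and the quoted results. Solutions are constructed in Section 3. The three theorems are proved in Section 4, and the Fourier computation for the noise is done in Section 5.

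\section{Notations and basic estimates}

The letter $C$ denotes constants which may change from line to line and never depend on $N$.

The operator $B$ is an isometry from $H^{s-1}$ onto $H^s$, and $B\curl F=\Pi F$ for $F\in L^2(\T^3,\R^3)$. Therefore
\begin{equation}\label{curl}
\|\curl F\|_{-1}\leq\|F\|,\qquad \<\curl F,\phi\>_{-1}=\<F,B\phi\>.
\end{equation}
Since $u$ and $\xi$ are divergence free, $\L_u\xi=\curl(\xi\times u)$. All our bounds on this term come from the H\"older, Sobolev and interpolation inequalities in the form
\begin{equation}\label{product}
\|\phi\times B\psi\|\leq\|\phi\|_{L^3}\|B\psi\|_{L^6}\leq C\|\phi\|^{1/2}\|\phi\|_1^{1/2}\|\psi\|,\qquad\phi\in V,\ \psi\in H.
\end{equation}
In particular, $|\<\L_u\xi,\xi\>|\leq C\|\xi\|^{3/2}\|\xi\|_1^{3/2}$. By Young's inequality there is $C_0>0$ such that
\begin{equation}\label{C0}
2|\<\L_u\xi,\xi\>|\leq\mu\|\xi\|_1^2+C_0^4\mu^{-3}\|\xi\|^6,\qquad\xi\in V,\ \mu>0.
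\end{equation}
We fix any such constant. This normalization is the one behind \cite[Lemma 4.3]{FL}.

Next we write the noise in real form. For each $\alpha$ and each pair $\pm k$ in the support of $\theta^N$, take the operators $A_{k,\alpha}+A_{-k,\alpha}$ and ${\rm i}(A_{k,\alpha}-A_{-k,\alpha})$, together with the Brownian motions ${\rm Re}\,W^{k,\alpha}$ and ${\rm Im}\,W^{k,\alpha}$. Enumerate them as $G_j$ and $\beta^j$. Then
\begin{equation}\label{real}
\begin{gathered}
\sum_{k,\alpha}A_{k,\alpha}\phi\,\d W^{k,\alpha}=\sum_jG_j\phi\,\d\beta^j,\qquad S_N=\frac12\sum_jG_j^2,\\
\sum_j\|G_j\phi\|_{-1}^2=2\sum_{k,\alpha}\|A_{k,\alpha}\phi\|_{-1}^2,
\end{gathered}
\end{equation}
the last identity being the parallelogram law. Each $G_j$ has the form $\Pi(b_j\cdot\nabla)$ with $b_j$ real, smooth and divergence free. So $G_j$ is skew-symmetric, $S_N:V\to H^{-1}$ is bounded, and
\begin{equation}\label{skew}
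\<G_j\phi,\phi\>=0,\qquad 2\<S_N\phi,\phi\>+\sum_j\|G_j\phi\|^2=0,\qquad\phi\in V.
\end{equation}
The high frequency of the noise enters only through the next result, proved in Section 5.

\begin{proposition}\label{prop-noise}
There is $C=C(\gamma)$ such that, for all $N\geq1$ and $\phi\in V$,
\begin{align}
\sum_j\|G_j\phi\|_{-1}^2&\leq\nu N^{-2}\|\phi\|_1^2,\label{ito-term}\\
\big\|S_N\phi-\tfrac35\nu\Delta\phi\big\|_{-2}&\leq C\nu N^{-1}\|\phi\|_1.\label{corrector}
\end{align}
\end{proposition}

We shall use three standard facts. For the first two see \cite{KR}, \cite[Theorems 4.2.4 and 4.2.5]{LR} and \cite[Theorem 2.13]{RL}; for the third see \cite[Chapter IV, (3.16)]{RY}. All processes are progressively measurable.

\begin{itemize}
\item[(a)] Let $\mathcal A:V\to H^{-1}$ and finitely many $G_j:V\to H$ be bounded linear operators with $2\<\mathcal A\phi,\phi\>+\sum_j\|G_j\phi\|^2\leq-\|\phi\|_1^2$. For $T<\infty$, $\zeta_0\in L^2(\Omega,\mathcal F_0;H)$ and $F\in L^2(\Omega\times(0,T);H^{-1})$, the equation $\d\zeta=(\mathcal A\zeta+F)\,\d t+\sum_jG_j\zeta\,\d\beta^j$ has a unique solution in $L^2(\Omega\times(0,T);V)$.

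\item[(b)] Suppose that $\zeta_0\in H$ and $\d\zeta=Y\,\d t+\sum_jZ_j\,\d\beta^j$ in $H^{-1}$ up to a bounded stopping time. Suppose also that, up to this time, $\zeta$, $Y$, $Z_j$ are a.s. square integrable in $V$, $H^{-1}$, $H$ respectively. Then $\zeta$ is continuous in $H$ and
\[
\d\|\zeta\|^2=\Big(2\<Y,\zeta\>+\sum_j\|Z_j\|^2\Big)\d t+2\sum_j\<Z_j,\zeta\>\,\d\beta^j.
\]

\item[(c)] If $M$ is a continuous local martingale with $M_0=0$ and $[M]_\infty\leq b$ a.s., then $\P(\sup_tM_t\geq a)\leq e^{-a^2/(2b)}$ for all $a>0$.
\end{itemize}

By (b), \eqref{curl} and \eqref{product}, the solutions with paths in $L^\infty(0,T;H)\cap L^2(0,T;V)$ considered in \cite{FL} are continuous in $H$. So their notion of solution agrees with Definition \ref{def}.

\section{Existence of pathwise unique solutions}

The noise disappears from the $L^2$ balance, so the deterministic fixed point argument applies without change.

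\begin{proposition}\label{prop-exist}
For $\xi_0\in H$, equation \eqref{SNSE} has a pathwise unique maximal solution on $[0,\tau)$. Almost surely, $\sup_{t<\tau}\|\xi_t\|=\infty$ if $\tau<\infty$, and
\begin{equation}\label{enstrophy}
\frac{\d}{\d t}\|\xi\|^2+\|\xi\|_1^2\leq C_0^4\|\xi\|^6\qquad\text{a.e. on }[0,\tau).
\end{equation}
Equation \eqref{cut} has a pathwise unique global solution. For both equations, two local solutions with the same initial value agree as long as both exist.
\end{proposition}

\begin{proof}
By (b) and \eqref{skew}, every solution of the linear equation
\begin{equation}\label{linear}
\d\zeta=(\Delta\zeta+S_N\zeta+F)\,\d t+\sum_jG_j\zeta\,\d\beta^j
\end{equation}
satisfies, pathwise,
\begin{equation}\label{balance}
\frac{\d}{\d t}\|\zeta\|^2+2\|\zeta\|_1^2=2\<F,\zeta\>.
\end{equation}
Give $Y_T=C([0,T];H)\cap L^2(0,T;V)$ the norm $\|\zeta\|_{Y_T}^2=\sup_{t\leq T}\big(\|\zeta_t\|^2+\int_0^t\|\zeta_s\|_1^2\,\d s\big)$. Then \eqref{balance} yields
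\begin{equation}\label{lin-est}
\|\zeta\|_{Y_T}\leq\|\zeta_0\|+\|F\|_{L^2(0,T;H^{-1})}\qquad\text{a.s.}
\end{equation}
Let $F(\phi)=-f(\|\phi\|_{-\delta})\curl(\phi\times B\phi)$, where $f=1$ or $f=f_R$. By \eqref{curl} and \eqref{product},
\[
\|\curl(\phi\times B\psi)\|_{L^2(0,T;H^{-1})}\leq CT^{1/4}\|\phi\|_{Y_T}\|\psi\|_{Y_T}.
\]
As $f$ is bounded and Lipschitz, for each $m\geq1$ there is a deterministic $T_m>0$ such that, for $T\leq T_m$,
\begin{equation}\label{lip}
\|F(\phi)-F(\psi)\|_{L^2(0,T;H^{-1})}\leq\tfrac12\|\phi-\psi\|_{Y_T}\quad\text{if }\|\phi\|_{Y_T},\|\psi\|_{Y_T}\leq2m.
\end{equation}

\emph{Step 1: uniqueness.} The difference of two solutions solves \eqref{linear}. On a fixed path and a compact interval of existence, both solutions have norm at most $2m$ for some $m$. By \eqref{lin-est} and \eqref{lip}, their difference vanishes on successive intervals of length $T_m$.

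\emph{Step 2: existence.} Let $\zeta_0$ be $\mathcal F_0$-measurable with $\|\zeta_0\|\leq m$ a.s. Consider the adapted processes $\phi$ with $\|\phi\|_{Y_{T_m}}\leq2m$ a.s., with the complete metric of $L^\infty(\Omega;Y_{T_m})$. Map $\phi$ to the solution of \eqref{linear} with force $F(\phi)$, given by (a). By \eqref{lin-est}, \eqref{lip} and $F(0)=0$, this is a contraction of that set into itself. We obtain a solution on $[0,T_m]$.

For an integer $m>\|\xi_0\|$, start from $\xi_0$ and repeat the construction at the times $T_m,2T_m,\ldots$, restarting from $0$ on the event that the current norm exceeds $m$. The resulting process is a solution up to the first time $\tau_m$ at which its norm reaches $m$. By Step 1 these solutions are consistent. They define a solution up to $\tau=\lim_m\tau_m$, which is unbounded in $H$ if $\tau<\infty$.

\emph{Step 3: bounds.} From \eqref{balance} and \eqref{C0} with $\mu=1$,
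\[
\frac{\d}{\d t}\|\xi\|^2+\|\xi\|_1^2\leq C_0^4f(\|\xi\|_{-\delta})\|\xi\|^6.
\]
For $f=1$ this is \eqref{enstrophy}. For $f=f_R$, use $\|\xi\|^{1+\delta}\leq\|\xi\|_{-\delta}\|\xi\|_1^\delta$ and $6\delta/(1+\delta)<2$. The right hand side is then at most $\frac12\|\xi\|_1^2+C_{R,\delta}$, so $\tau=\infty$.
\end{proof}

We also need the classical small data bound for the limit equation.

\begin{lemma}\label{lem-det}
Assume \eqref{nu}, that is, $\lambda:=4\pi^2\nu_1-C_0^4\nu_1^{-3}R_0^4>0$. For $\bar\xi_0\in B_H(R_0)$, equation \eqref{NSE} has a unique global solution, and $\|\bar\xi_t\|^2\leq R_0^2e^{-\lambda t}$.
\end{lemma}

\begin{proof}
Steps 1 and 2 above apply with $G_j=0$ and with $\frac35\nu\Delta$ in place of $S_N$, since \eqref{lin-est} remains true. By \eqref{C0} with $\mu=\nu_1$ and Poincar\'e's inequality,
\[
\frac{\d}{\d t}\|\bar\xi\|^2\leq-\big(4\pi^2\nu_1-C_0^4\nu_1^{-3}\|\bar\xi\|^4\big)\|\bar\xi\|^2.
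\]
The bracket is positive on a neighbourhood of $B_H(R_0)$ and at least $\lambda$ on this ball. Hence the solution stays in the ball, is global, and decays as stated.
\end{proof}

\section{The scaling limit and its consequences}

Let $\xi$ and $\bar\xi$ be as in Theorem \ref{thm-stab}, and let $E_t$, $D_t$ be the quantities defined in \eqref{ED}. Put
\[
w=\xi-\bar\xi,\qquad v=Bw=u-\bar u,\qquad\text{so that}\quad\|v\|=\|w\|_{-1},\quad\|v\|_1=\|w\|.
\]

\begin{lemma}[Relative energy]\label{lem-rel}
There is $C_1=C_1(\nu,\gamma)$ such that, on $[0,T\wedge\tau)$,
\begin{equation}\label{rel}
\d D_t\leq C_1\big(\|\bar\xi\|^4D_t+N^{-2}\|\xi\|_1^2\big)\,\d t+2\sum_j\<G_j\xi,w\>_{-1}\,\d\beta^j_t.
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi\times u-\bar\xi\times\bar u=\xi\times v+w\times\bar u$, subtracting \eqref{NSE} from \eqref{SNSE} gives
\[
\d w=\Big[\nu_1\Delta w+\big(S_N-\tfrac35\nu\Delta\big)\xi-\curl(\xi\times v+w\times\bar u)\Big]\d t+\sum_jG_j\xi\,\d\beta^j_t.
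\]
This is an It\^o process in the Hilbert space $H^{-1}$. Apply It\^o's formula to $\|w\|_{-1}^2$, using \eqref{curl} and $(\xi\times v)\cdot v=0$. The martingale part is the one in \eqref{rel}, and the drift is
\[
-2\nu_1\|w\|^2+2\big\<\big(S_N-\tfrac35\nu\Delta\big)\xi,w\big\>_{-1}-2\<w\times\bar u,v\>+\sum_j\|G_j\xi\|_{-1}^2.
\]
The first term is at most $-2\|w\|^2$. By \eqref{ito-term}, the last is at most $\nu N^{-2}\|\xi\|_1^2$. By \eqref{corrector}, the second is at most
\[
2\big\|\big(S_N-\tfrac35\nu\Delta\big)\xi\big\|_{-2}\|w\|\leq\tfrac12\|w\|^2+CN^{-2}\|\xi\|_1^2.
\]
By \eqref{product} and Young's inequality, the third is at most
\[
2\|w\|\,\|v\times\bar u\|\leq C\|w\|^{3/2}\|v\|^{1/2}\|\bar\xi\|\leq\tfrac12\|w\|^2+C\|\bar\xi\|^4\|v\|^2.
\]
Adding these bounds and using $\|v\|^2\leq D_t$, we get \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
Set
\[
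L=K+64C_0^4K+2,\qquad
c=\min\bigg\{\frac1{4C_0^4L^2},\ \frac{e^{-C_1K}}{3(1+C_1L)},\ \frac{e^{-2C_1K}}{72\nu L}\bigg\}.
\]
The processes $E$ and $D$ are continuous on $[0,T\wedge\tau)$, with $E_0<L$ and $D_0<r$. Define
\[
\rho=\inf\{t<T\wedge\tau:\ E_t\geq L\text{ or }D_t\geq r\},\qquad\inf\emptyset=T\wedge\tau.
\]

\emph{Step 1: the bound on $D$ improves the bound on $E$.} At each time, either $\|\xi\|\leq2\|\bar\xi\|$ or $\|\xi\|\leq2\|w\|$. Hence
\[
\|\xi\|^6\leq64\|\bar\xi\|^6+4\|\xi\|^4\|w\|^2.
\]
Inserting this in \eqref{enstrophy} and integrating, we find for $t<\rho$
\[
E_t\leq K+64C_0^4K+4C_0^4L^2r\leq L-1.
\]

\emph{Step 2: the bound on $E$ improves the bound on $D$.} Let
\[
M_t=2\sum_j\int_0^{t\wedge\rho}\<G_j\xi_s,w_s\>_{-1}\,\d\beta^j_s,\qquad a=\frac r3\,e^{-C_1K}.
\]
By the Cauchy-Schwarz inequality and \eqref{ito-term},
\[
[M]_\infty\leq4\int_0^\rho\|w_s\|_{-1}^2\sum_j\|G_j\xi_s\|_{-1}^2\,\d s\leq4\nu LrN^{-2}.
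\]
By (c) and the choice of $c$, the event $\Omega_0=\{\sup_tM_t<a\}$ has probability at least $1-e^{-crN^2}$. Moreover, \eqref{hypr} gives $D_0+C_1LN^{-2}\leq(1+C_1L)cr\leq a$. So on $\Omega_0$, for $t<\rho$, Lemma \ref{lem-rel} yields
\[
D_t\leq2a+C_1\int_0^t\|\bar\xi_s\|^4D_s\,\d s,
\]
and Gronwall's lemma gives $D_t\leq2ae^{C_1K}=2r/3$.

On $\Omega_0$ we thus have $E\leq L-1$ and $D\leq2r/3$ throughout $[0,\rho)$. By continuity, $\rho=T\wedge\tau$. In particular $\xi$ is bounded in $H$ on $[0,T\wedge\tau)$, and Proposition \ref{prop-exist} forces $\tau\geq T$.
\end{proof}

Now assume \eqref{nu}. By Lemma \ref{lem-det}, condition \eqref{hypK} holds for all $\xi_0,\bar\xi_0\in B_H(R_0)$ with
\[
T=\infty,\qquad K=R_0^2+(R_0^4+R_0^6)/\lambda.
\]
Let $L$ and $c$ be the corresponding constants.

\begin{proof}[Proof of Theorem \ref{thm-global}]
Apply Theorem \ref{thm-stab} with $\bar\xi_0=\xi_0$ and $r=c$. Condition \eqref{hypr} holds for $N\geq1/c$, and we can take $c_0=c^2$.
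\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Choose $r\in(0,c]$ so small that
\[
\sqrt r\leq\eps,\qquad r^{\delta/2}(\sqrt L+R_0)^{1-\delta}<\eps\wedge(R-R_0).
\]
Let $\xi_0,\bar\xi_0\in B_H(R_0)$ and $N$ satisfy \eqref{hypr}. On the event given by Theorem \ref{thm-stab}, we have $\tau=\infty$, $\|w\|_{L^2(0,\infty;H)}\leq\eps$ and
\[
\|w_t\|_{-\delta}\leq\|w_t\|_{-1}^\delta\|w_t\|^{1-\delta}<\eps\wedge(R-R_0),\qquad t\geq0.
\]
As $\|\bar\xi_t\|_{-\delta}\leq\|\bar\xi_t\|\leq R_0$, the norm $\|\xi_t\|_{-\delta}$ never reaches $R$ on this event. Until it does, $\xi$ solves \eqref{cut}. So $\xi=\xi^{N,R}(\xi_0)$ on this event, by uniqueness. Therefore
\[
\P\big(\|\xi^{N,R}(\xi_0)-\bar\xi(\bar\xi_0)\|_{\mathcal X}>\eps\big)\leq e^{-crN^2}.
\]
If $\bar\xi_0=\xi_0$, condition \eqref{hypr} reads $N^2\geq1/(cr)$, and the first assertion follows. For the second, weak convergence in $H$ implies $\xi_0\in B_H(R_0)$ and $\|\xi_0^N-\xi_0\|_{-1}\to0$. Hence the pair $(\xi_0^N,\xi_0)$ satisfies \eqref{hypr} for all large $N$.
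\end{proof}

\begin{remark}
For equal initial data, the choice $r=y^2/N^2$ gives a rate of convergence. If $c^{-1/2}\leq y\leq c^{1/2}N$, then with probability at least $1-e^{-cy^2}$,
\[
\sup_{t\geq0}\|u_t-\bar u_t\|\vee\|\xi-\bar\xi\|_{L^2(0,\infty;H)}\leq y/N.
\]
\end{remark}

\section{Appendix: the It\^o term and the convergence of $S_N$}

Estimate \eqref{corrector} is a case of \cite[Theorem 3.1]{Luo}. As in \cite[Section 5]{FL}, we compute in Fourier variables and pass from a lattice sum to an integral. Writing the symbol with projection matrices shortens the computation, and gives \eqref{ito-term} along the way.

\begin{proof}[Proof of Proposition \ref{prop-noise}]
For $m\in\R^3\setminus\{0\}$, put $\hat m=m/|m|$ and $P_m=I-\hat m\otimes\hat m$. Write $\phi=\sum_{l\in\Z^3_0}\phi_le_l$ with $\phi_l\cdot l=0$. Then
\begin{equation}\label{A}
\begin{gathered}
A_{k,\alpha}(\phi_le_l)=2\pi{\rm i}\sqrt{\tfrac32\nu p_k}\,(a_{k,\alpha}\cdot l)\,P_{k+l}\phi_l\,e_{k+l},\\
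\sum_\alpha(a_{k,\alpha}\cdot l)^2=|P_kl|^2.
\end{gathered}
\end{equation}
Terms with $k+l=0$ vanish, because then $P_kl=0$; we disregard them. Let $\vartheta$ be the angle between $k$ and $k+l$. The distance from $k$ to the line spanned by $k+l$ equals $|k|\sin\vartheta$, and it is at most $|l|$. Since $P_kl=P_k(k+l)$, for $|k|\geq N$ we obtain
\begin{equation}\label{sine}
\frac{|P_kl|}{|k+l|}=\|P_{k+l}-P_k\|_{\rm op}=\sin\vartheta\leq\frac{|l|}{N}.
\end{equation}

\emph{Step 1: the It\^o term.} By \eqref{real}, \eqref{A}, \eqref{sine} and $\sum_kp_k=1$,
\[
\sum_j\|G_j\phi\|_{-1}^2=3\nu\sum_{k,l}p_k\frac{|P_kl|^2}{|k+l|^2}|P_{k+l}\phi_l|^2
\leq\frac{3\nu}{N^2}\sum_l|l|^2|\phi_l|^2=\frac{3\nu}{4\pi^2N^2}\|\phi\|_1^2.
\]
This proves \eqref{ito-term}.

\emph{Step 2: the corrector.} Using \eqref{A} twice, with $a_{k,\alpha}\cdot(k+l)=a_{k,\alpha}\cdot l$, we find
\begin{equation}\label{symbol}
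S_N(\phi_le_l)=-6\pi^2\nu|l|^2\,P_l\,Q_l\,\phi_l\,e_l,\qquad Q_l=\sum_kp_k|P_k\hat l|^2P_{k+l}.
\end{equation}
For $\omega$ in the unit sphere let
\[
h(\omega)=\big(1-(\omega\cdot\hat l)^2\big)(I-\omega\otimes\omega),
\]
and let $\bar h$ be the mean of $h$ over the sphere. By \eqref{sine}, $Q_l$ differs from $\sum_kp_kh(\hat k)$ by at most $|l|/N$ in operator norm.

The latter sum is a Riemann sum. Indeed, with $g(x)=|x|^{-2\gamma}{\bf 1}_{\{1\leq|x|\leq2\}}$,
\[
\sum_kp_kh(\hat k)-\bar h=\frac{N^{-3}\sum_kg(k/N)\big(h(\hat k)-\bar h\big)}{N^{-3}\sum_kg(k/N)}.
\]
The denominator is bounded below by a positive constant depending only on $\gamma$. The function $g(x)(h(\hat x)-\bar h)$ has integral zero, and it is bounded and Lipschitz on the shell $1\leq|x|\leq2$, uniformly in $l$. Compare the numerator with this integral on the cubes of side $1/N$ centred at the points $k/N$. Each of the $O(N^3)$ cubes inside the shell contributes an error $O(N^{-4})$. Each of the $O(N^2)$ cubes meeting its boundary contributes $O(N^{-3})$. Thus the quotient is $O(1/N)$, and
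\begin{equation}\label{Q}
\|Q_l-\bar h\|_{\rm op}\leq C|l|/N\qquad\text{for all }l\in\Z^3_0.
\end{equation}

The spherical means of $\omega_1^2$, $\omega_1^2\omega_2^2$ and $\omega_1^4$ are $\frac13$, $\frac1{15}$ and $\frac15$. By rotation invariance,
\[
\bar h=\Big(1-\frac13-\frac13\Big)I+\frac1{15}\big(I+2\,\hat l\otimes\hat l\big)=\frac25I+\frac2{15}\,\hat l\otimes\hat l,
\]
so that $P_l\bar h\phi_l=\frac25\phi_l$. Replacing $Q_l$ by $\bar h$ in \eqref{symbol} therefore gives exactly $\frac35\nu\Delta(\phi_le_l)$. By \eqref{Q}, the $l$-th Fourier coefficient of $S_N\phi-\frac35\nu\Delta\phi$ is at most $C\nu N^{-1}|l|^3|\phi_l|$ in modulus. This proves \eqref{corrector}.
\end{proof}

\end{document}
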